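# A short proof of the Odell–Schlumprecht–Zsák theorem on Banach spaces of bounded Szlenk index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the Tsirelson upper estimate of Odell, Schlumprecht and Zsák, and of their structure, embedding and universality theorems for reflexive spaces of bounded Szlenk index. The upper estimate follows directly from the Szlenk derivation by compactness. The embedding comes from the graph of a summation map, and the universal space from one interpolation formula. We do not use Zippin's theorem, weakly null trees, games, Ramsey theory or block stability of Tsirelson spaces.

## 1. Introduction

All spaces are real. Let $\mathcal C_\lambda$ be the class of separable reflexive spaces $X$ with $\mathrm{Sz}(X),\mathrm{Sz}(X^*)\le\lambda$. The remaining notation is recalled in Section 2.

Odell, Schlumprecht and Zsák [OSZ] call Theorem 1 below their main theorem, and prove it with any constant $C>4$. Theorem 2 consists of their Theorems A, B and C. We prove both in full.

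**Theorem 1.** *Let $Z$ have a shrinking bimonotone finite-dimensional decomposition (FDD), and let $X\subset Z$ be an infinite-dimensional closed subspace. There are $\beta<\mathrm{Sz}(X)$, numbers $\delta_i\downarrow0$ in $(0,1)$ and integers $1=m_0<m_1<\cdots$ with the following property. If $1\le s_0<s_1<\cdots$, and $x_i\in S_X$ satisfy $\|x_i-P_{[m_{s_{i-1}},m_{s_i})}x_i\|<\delta_i$, then for all $(a_i)\in c_{00}$,*
$$\Big\|\sum a_ix_i\Big\|\le4\Big\|\sum a_ie_{m_{s_{i-1}}}\Big\|_{T_{\mathcal F_\beta,1/2}}.$$

**Theorem 2.** *Let $1\le\alpha<\omega_1$ and $\mathcal C=\mathcal C_{\omega^{\alpha\omega}}$.*

**(A)** *A space $X$ belongs to $\mathcal C$ if and only if it embeds into a reflexive space with an FDD $(E_j)$ for which there are $c\in(0,1)$ and $C<\infty$ such that*
$$C^{-1}\Big\|\sum\|z_i\|e^*_{k_i}\Big\|_{T^*_{\alpha,c}}\le\Big\|\sum z_i\Big\|\le C\Big\|\sum\|z_i\|e_{k_i}\Big\|_{T_{\alpha,c}}$$
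*whenever $k_1<\dots<k_{r+1}$ and $z_i\in\bigoplus_{k_i\le j<k_{i+1}}E_j$.*

**(B)** *Every member of $\mathcal C$ embeds into a member of $\mathcal C$ with a basis.*

**(C)** *Some member of $\mathcal C_{\omega^{\alpha\omega+1}}$ with a basis contains an isomorphic copy of every member of $\mathcal C$.*

In [OSZ] the estimates in (A) are stated with $k_i=\min\operatorname{supp}z_i$. By continuity this is the same condition. The case $\alpha=0$ concerns only finite-dimensional spaces and is trivial, with $\ell_2$ in (C).

### Previous proofs

The proof of Theorem 1 in [OSZ] starts from the description of the Szlenk index by weakly null trees [AJO]. It compares several tree indices and applies the Pudlák–Rödl Ramsey theorem. Theorem 2 then needs Zippin's embedding theorem, the game-theoretic embedding and universality theorems of [OSZ2], block stability of Tsirelson spaces, and the Judd–Odell computation of their $\ell_1$-index.

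Causey [C1] extended (C) to all classes $\mathcal C_{\omega^\xi}$ by the same scheme, using Baernstein spaces. Further upper estimates appear in [C2, CN].

The most direct known route to (B) is due to Schlumprecht [S], who even preserves both indices exactly. He avoids Zippin's theorem by building a norming set from functionals with gaps relative to a Markushevich basis. He then controls the Szlenk index through tree indices and a theorem on norming sets. We do not reprove these refinements for other ordinals.

### What is new

The contribution is a simpler proof, based on three arguments.

1. **The upper estimate (Section 3).** In a weak\* compact set, the functionals of maximal Szlenk rank have uniformly small tails. This observation and one recursion replace the tree indices and the Ramsey theorem.
2. **The embedding (Section 5).** For suitable overlapping finite-dimensional subspaces $G_j\subset X$, the closure of the graph of $(y_j)\mapsto\sum y_j$ has an FDD and maps onto $X$. It is a subspace of $X\oplus R$, with $R$ a dual Tsirelson sum, so both index bounds are inherited.
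3. **The universal space (Section 6).** We interpolate between a norm with an upper estimate and a norm with a lower estimate. A change of variables gives both index bounds.

Ideas taken from earlier work are credited where they occur. Besides textbook facts, including the existence of Markushevich bases, we quote only (F1)–(F3) below.

## 2. Notation and background

**The Szlenk index.** For weak\* compact $K\subset X^*$, the set $s_\varepsilon K$ is obtained by removing all relatively weak\* open subsets of diameter at most $\varepsilon$. Iterate, taking intersections at limit ordinals. Then $\mathrm{Sz}(X,\varepsilon)$ is the first $\beta$ with $s_\varepsilon^\beta B_{X^*}=\emptyset$, and $\mathrm{Sz}(X)=\sup_\varepsilon\mathrm{Sz}(X,\varepsilon)$. By compactness, $\mathrm{Sz}(X,\varepsilon)$ is a successor ordinal.

For $f\in B_{X^*}$, let $\rho_\varepsilon(f)$ be the largest $\beta$ with $f\in s^\beta_\varepsilon B_{X^*}$. The sets $\{\rho_\varepsilon\ge\beta\}$ are weak\* closed, and the definition gives:

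$(*)$ Each $f$ has a weak\* neighbourhood in $B_{X^*}$ on which $\rho_\varepsilon\le\rho_\varepsilon(f)$, with equality only on a set of diameter at most $\varepsilon$.

**(F1)** [L] The Szlenk index is an isomorphic invariant and does not increase on passing to subspaces or quotients. If $X$ is infinite-dimensional and $X^*$ is separable, then $\mathrm{Sz}(X)=\omega^\xi$ with $1\le\xi<\omega_1$.

We write $\boxplus$ for the natural sum of ordinals. It is commutative and strictly increasing in each variable, and the ordinals below $\omega^\xi$ are closed under it.

**Families.** A family $\mathcal F$ of finite subsets of $\mathbb N$ is *hereditary* if it is closed under subsets. It is *spreading* if it is closed under *spreads*, that is, moving elements to the right while keeping their order. For hereditary $\mathcal F$ put
$$\mathcal F'=\{A:A\cup\{k\}\in\mathcal F\text{ for infinitely many }k\},\qquad\|a\|_{\mathcal F}=\sup_{A\in\mathcal F}\sum_{k\in A}|a(k)|.$$
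The transfinite derivatives $\mathcal F^{(\beta)}$ are hereditary, and derivation commutes with finite unions. The *rank* of $\mathcal F$ is the last $\beta$ with $\mathcal F^{(\beta)}\neq\emptyset$. If $\mathcal F$ is also spreading, so are its derivatives, and hence
$$A\in\mathcal F^{(\beta)},\ \beta'<\beta\quad\Longrightarrow\quad A\cup\{k\}\in\mathcal F^{(\beta')}\text{ for all large }k.\tag{1}$$
Nonempty sets $A_1<\dots<A_l$ are *$\mathcal F$-admissible* if their minima form a member of $\mathcal F$.

Let $\mathcal F_\beta$ be the fine Schreier families. Fix $\alpha\ge1$, and let $\mathcal S=\mathcal S_\alpha$ be the Schreier family of order $\alpha$. It contains $\mathcal S_1=\{A:|A|\le\min A\}$. Let $\mathcal S^0$ consist of the sets of size at most one, and let $\mathcal S^{n+1}$ consist of the unions of $\mathcal S$-admissible sequences from $\mathcal S^n$.

**(F2)** [C2, §3] The families $\mathcal F_\beta$ and $\mathcal S^n$ are hereditary and spreading, of ranks $\beta$ and $\omega^{\alpha n}$ respectively.

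**Tsirelson norms.** The norm of $T_{\mathcal F,c}$ on $c_{00}$ satisfies
$$\|u\|=\max\Big\{\|u\|_\infty,\ c\sup\sum_l\|A_lu\|\Big\},$$
where the supremum is over $\mathcal F$-admissible sequences, and $Au$ is the restriction of $u$ to $A$. The unit vectors $e_k$ are normalized and $1$-unconditional. For spreading $\mathcal F$ the norm is *right dominant*: spreading the support of a vector does not decrease its norm.

Put $T_{\alpha,c}=T_{\mathcal S,c}$. This norm increases with $c$. Iterating its definition gives
$$c^n\sum_l\|A_lu\|_{T_{\alpha,c}}\le\|u\|_{T_{\alpha,c}}\quad\text{for $\mathcal S^n$-admissible }(A_l).\tag{2}$$

**Blocks.** Throughout, $k_1<\dots<k_{r+1}$ are positive integers, and for scalars $a_1,\dots,a_r$ we write
$$I_i=[k_i,k_{i+1}),\qquad a=\sum a_ie_{k_i}.$$
Let $(E_j)$ be any sequence of finite-dimensional subspaces of $Z$, and put $E_I=\operatorname{span}\bigcup_{j\in I}E_j$. Call $(E_j)$ *shrinking* if $\|f|_{E_{[n,\infty)}}\|\to0$ for every $f\in Z^*$. It has an *upper $T$-estimate with constant $C$ along $M$* if
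$$\Big\|\sum z_i\Big\|\le C\Big\|\sum\|z_i\|e_{k_i}\Big\|_T\quad\text{whenever all }k_i\in M\text{ and }z_i\in E_{I_i}.$$
We omit "along $M$" when $M=\mathbb N$.

In the proofs, summands of an FDD may be zero. The coordinate projections are denoted by $P_I$. For a bimonotone FDD, the lower estimate in (A) is equivalent to the upper estimate for the dual FDD. Indeed, with $T=T_{\alpha,c}$, both say that
$$\sum a_i\|P_{I_i}z\|\le C\|a\|_T\|z\|\qquad(a_i\ge0,\ z\in Z).\tag{3}$$

**(F3)** [JRZ, Corollary 4.12] For each finite-dimensional space $E$ there is a finite-dimensional $H\neq0$ such that $E\oplus_2H$ has a basis whose basis constant is at most an absolute constant.

If $V$ has an FDD $(E_j)$, choose such an $H_j$ for each $E_j$. Concatenating the bases of the spaces $E_j\oplus_2H_j$ gives a basis of $V\oplus_2(\sum H_j)_{\ell_2}$. We call this *padding*.

## 3. The upper estimate

Put $\eta=1/25$. Given $X\subset Z$, call $z\in Z$ *close* if $\operatorname{dist}(z,X)\le\eta\|z\|$.

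**Proposition 3.** *Let $(E_j)$ be shrinking in $Z$, and let $X\subset Z$ have $\gamma=\mathrm{Sz}(X,\eta)<\omega_1$. Let $\mathcal F$ be hereditary and spreading, of rank greater than $\gamma\boxplus\gamma$. Let $\|\cdot\|_U$ be a normalized $1$-unconditional norm on $c_{00}$ with $\sum_l\|A_lu\|_U\le2\|u\|_U$ for all $\mathcal F$-admissible $(A_l)$.*

*Then every infinite subset of $\mathbb N$ contains an infinite set $M$ such that*
$$\Big\|\sum a_iz_i\Big\|\le3\|a\|_U$$
*whenever all $k_i\in M$, $z_i\in B_Z\cap E_{I_i}$, and every vector in $\operatorname{span}(z_i)$ is close.*

**Proof.** Define seminorms on $Z^*$ by
$$|f|_I=\sup\{|f(z)|:z\in B_Z\cap E_I,\ z\text{ close}\}.$$
They increase with $I$ and are weak\* continuous for finite $I$. Also $|f|_{[n,\infty)}\to0$, and
$$|f|_I\le(1+\eta)\|f|_X\|+\eta\|f\|.\tag{4}$$

*Step 1: functionals of maximal rank have small tails.* For $f\in B_{Z^*}$ put $\rho(f)=\rho_\eta(f|_X)<\gamma$. On a nonempty weak\* compact set $K\subset B_{Z^*}$, the function $\rho$ attains a maximum $\rho(K)$, and it does so on a compact set $L$.

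By $(*)$ and compactness, there are $g_1,\dots,g_l\in L$ such that each $f\in L$ satisfies $\|(f-g_j)|_X\|\le\eta$ for some $j$. Then (4) gives $|f-g_j|_I\le4\eta<1/6$ for all $I$. Since the tails of each $g_j$ tend to zero, there is an integer $n(K)$ such that
$$f\in K,\quad|f|_{[n(K),\infty)}\ge1/6\quad\Longrightarrow\quad\rho(f)<\rho(K).\tag{5}$$

*Step 2: the choice of $M$.* For $A=\{p_1<\dots<p_l\}$ put
$$K_A=\{f\in B_{Z^*}:|f|_{[p_i,p_{i+1})}\ge1/6\text{ for }1\le i<l\},$$
and let $\mathcal P=\{A:K_A\neq\emptyset\}$. We find $M=\{m_1<m_2<\cdots\}$ such that
$$A\in\mathcal P,\ A\subset M\quad\Longrightarrow\quad A\in\mathcal F.\tag{6}$$
Let $A^-$ be $A$ without its largest element. For $A\in\mathcal P$ define
$$\sigma(\emptyset)=\gamma\boxplus\gamma,\qquad\sigma(A)=\rho(K_A)\boxplus\rho(K_{A^-})\quad(A\neq\emptyset).$$
Fix $m_*$ with $\{m_*\}\in\mathcal F^{(\gamma\boxplus\gamma)}$, and write $A^+=\{m_*\}\cup\{m_{i+1}:m_i\in A\}$. We choose $m_*<m_1<m_2<\cdots$, with each $m_j$ in the given infinite set, so that for all $j\ge0$,
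$$m_{j+1}\ge n(K_A)\quad\text{and}\quad A^+\in\mathcal F^{(\sigma(A))}\qquad\big(A\in\mathcal P,\ A\subset\{m_1,\dots,m_j\}\big).$$

Any sufficiently large $m_{j+1}$ works. The second condition is new only when $\max A=m_j$, and by (1) it then suffices to check that $\sigma(A)<\sigma(A^-)$. This is clear if $|A|=1$. If $|A|\ge2$, the second largest element of $A$ is at least $n(K_{A^{--}})$, by an earlier choice. So (5) gives $\rho(K_A)<\rho(K_{A^{--}})$, which is the required inequality.

A nonempty $A\subset M$ in $\mathcal P$ is a spread of $(A^-)^+\in\mathcal F$. This proves (6).

*Step 3: splitting a functional.* This is a shortened form of the last step in [OSZ]. Fix $z_1,\dots,z_r$ as in the statement, and let $C\le r$ be the best constant in $\|\sum a_iz_i\|\le C\|a\|_U$.

Given $f\in B_{Z^*}$, split $\{1,\dots,r\}$ from left to right into intervals $J_l$. End $J_l$ as soon as $f$ has norm at least $1/6$ on $\operatorname{span}(z_i:i\in J_l)$, or when $r$ is reached. By (6), the sets $A_l=\{k_i:i\in J_l\}$ are $\mathcal F$-admissible.

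If the last index of $J_l$ is omitted, then $f$ has norm less than $1/6$ on the remaining span. Hence
$$\Big|f\Big(\sum a_iz_i\Big)\Big|\le\sum_l\Big(1+\frac C6\Big)\|A_la\|_U\le\Big(2+\frac C3\Big)\|a\|_U.$$
Thus $C\le2+C/3$, so $C\le3$. ∎

**Proof of Theorem 1.** The dual $X^*$ is separable. By (F1), $\beta=(\gamma\boxplus\gamma)+1$ is less than $\mathrm{Sz}(X)$. Apply Proposition 3 with $\mathcal F=\mathcal F_\beta$ and $U=T_{\mathcal F_\beta,1/2}$ to get $M=\{m_1<m_2<\cdots\}$ with $m_1>1$. Put $\delta_i=2^{-i}/50$.

Given $(x_i)$, let $k_i=m_{s_{i-1}}$ and $z_i=P_{I_i}x_i$, so that $1/2\le\|z_i\|\le1$. For $z=\sum a_iz_i$, bimonotonicity gives $|a_i|\le2\|z\|$. Therefore $\|z-\sum a_ix_i\|\le\eta\|z\|$. So every such $z$ is close, and
$$\Big\|\sum a_ix_i\Big\|\le3(1+\eta)\|a\|_U\le4\|a\|_U.\qquad∎$$

**Corollary 4.** *Let $X\in\mathcal C$, and let $(E_j)$ and $(F_j)$ be shrinking sequences in $X$ and $X^*$. There are $c\in[1/2,1)$ and an infinite set $M\ni1$ such that both sequences have an upper $T_{\alpha,c}$-estimate with constant $4$ along $M$.*

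**Proof.** Choose $n\ge1$ with $\mathrm{Sz}(X,\eta),\mathrm{Sz}(X^*,\eta)<\omega^{\alpha n}$, and put $c=2^{-1/n}$. By (2), Proposition 3 applies with $\mathcal F=\mathcal S^n$ and $U=T_{\alpha,c}$. Apply it to $X\subset X$ and then, inside the resulting set, to $X^*\subset X^*$. Adding $1$ to $M$ increases the constant by at most $1$, by the triangle inequality. ∎

## 4. Upper bounds for the Szlenk index

This section contains versions of known facts, with direct proofs. The first is an ordinal form of Pták's lemma, proved by repeated averaging as in [AMT]. A *probability vector* is a nonnegative element of $c_{00}$ with sum $1$.

**Lemma 5.** *Let $\mathcal F,\mathcal G$ be hereditary, with $\mathcal F^{(\omega^\xi)}=\emptyset\neq\mathcal G^{(\omega^\xi)}$. For every $\delta>0$ there is a probability vector $a$ with $\operatorname{supp}a\in\mathcal G$ and $\|a\|_{\mathcal F}\le\delta$.*

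**Proof.** We use induction on $\xi$. If $\xi=0$, take $a=e_k$ with $\{k\}\in\mathcal G\setminus\mathcal F$. If $\xi$ is a limit, then $\emptyset\notin\mathcal F^{(\omega^\zeta)}$ for some $\zeta<\xi$, and the case $\zeta$ applies.

Let $\xi=\zeta+1$ and $\lambda=\omega^\zeta$. Choose $n$ with $\mathcal F^{(\lambda n)}=\emptyset$, and an integer $N\ge2n/\delta$. For $A\in\mathcal F$, let $\ell(A)<n$ be the largest $l$ with $A\in\mathcal F^{(\lambda l)}$.

We construct successive probability vectors $a^1,\dots,a^N$ such that the union $D_j$ of the first $j$ supports lies in $\mathcal G^{(\lambda(N-j))}$. Put $p_j=\max D_j$, with $D_0=\emptyset$ and $p_0=0$. At step $j$, consider the following families of sets $B\subset(p_{j-1},\infty)$:
$$\mathcal G_j=\{B:D_{j-1}\cup B\in\mathcal G^{(\lambda(N-j))}\},\qquad\mathcal F_j=\bigcup_{\substack{A\in\mathcal F\\ A\subset[1,p_{j-1}]}}\{B:A\cup B\in\mathcal F^{(\lambda\ell(A))}\}.$$
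The union is finite, so $\mathcal F_j^{(\lambda)}=\emptyset\neq\mathcal G_j^{(\lambda)}$. By induction, choose $a^j$ with support in $\mathcal G_j$ and $\|a^j\|_{\mathcal F_j}\le\delta/2$.

Let $A\in\mathcal F$. If $a^j$ gives $A$ mass greater than $\delta/2$, then $A\cap(p_{j-1},p_j]\notin\mathcal F_j$, and so
$$\ell(A\cap[1,p_j])<\ell(A\cap[1,p_{j-1}]).$$
This happens for fewer than $n$ values of $j$. Hence $a=N^{-1}\sum a^j$ satisfies $\|a\|_{\mathcal F}\le\delta/2+n/N\le\delta$. ∎

Call a bimonotone FDD $(E_j)$ of $Z$ *flat* if for every $\varepsilon>0$ there are $n$ and $\delta>0$ with the following property: $\|\sum a_iz_i\|\le\varepsilon$ whenever $z_i\in B_Z\cap E_{I_i}$ and $a$ is a probability vector with $\|a\|_{\mathcal S^n}\le\delta$.

**Lemma 6.** *A flat FDD of $Z$ is shrinking, and $\mathrm{Sz}(Z)\le\omega^{\alpha\omega}$. If the dual FDD is also flat, then $Z\in\mathcal C$.*

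**Proof.** Fix $\varepsilon$ and the corresponding $n,\delta$. Say that $f\in B_{Z^*}$ *witnesses* $A=\{k_1<\dots<k_r\}$ if it has norm greater than $\varepsilon$ on each of
$$E_{[k_1,k_2)},\ \dots,\ E_{[k_{r-1},k_r)},\ E_{[k_r,\infty)}.$$
Every $f$ witnesses $\emptyset$. The witnessed sets form a hereditary family $\mathcal G$.

By flatness, every probability vector supported on a member of $\mathcal G$ has $\|a\|_{\mathcal S^n}>\delta$. So $\mathcal G^{(\omega^{\alpha\omega})}=\emptyset$ by Lemma 5. In particular, $\mathcal G$ does not contain all finite subsets of an infinite set. Thus no $f\in B_{Z^*}$ has norm greater than $\varepsilon$ on every tail, and the FDD is shrinking.

We claim that $A\in\mathcal G^{(\beta)}$ whenever $A$ has a witness in $s_{3\varepsilon}^\beta B_{Z^*}$. Only the successor step needs proof. Let $f\in s_{3\varepsilon}^{\beta+1}B_{Z^*}$ witness $A$. For every large $k$, the following conditions on $g$ define a weak\* neighbourhood of $f$:

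- $g$ has norm greater than $\varepsilon$ on each of $E_{[k_1,k_2)},\dots,E_{[k_r,k)}$;
- $g-f$ has norm less than $\varepsilon/2$ on $E_{[1,k)}$.

This neighbourhood contains $g,h\in s_{3\varepsilon}^\beta B_{Z^*}$ with $\|g-h\|>3\varepsilon$. Then $g-h$ has norm greater than $2\varepsilon$ on $E_{[k,\infty)}$, so $g$ or $h$ witnesses $A\cup\{k\}$. Hence $A\cup\{k\}\in\mathcal G^{(\beta)}$ for all large $k$, proving the claim.

Taking $A=\emptyset$ gives $\mathrm{Sz}(Z)\le\omega^{\alpha\omega}$. If the dual FDD is flat, the same conclusions hold for $Z^*$. Both FDDs are then shrinking, so $Z$ is reflexive. ∎

**Lemma 7.** *Let $T=T_{\alpha,c}$, and let $u_i\in c_{00}$ be supported in $I_i$.*

(a) *If $\|u_i\|_T\le1$ and $a_i\ge0$, then $\|\sum a_iu_i\|_T\le c^n\|a\|_1+2n\|a\|_{\mathcal S^n}$ for all $n\ge0$.*

(b) *If $c\ge1/2$, then $(\sum\|u_i\|_T^2)^{1/2}\le6\|\sum u_i\|_T$ and $\|\sum u_i\|_{T^*}\le6(\sum\|u_i\|_{T^*}^2)^{1/2}$.*

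**Proof.** (a) The case $n=0$ is trivial. Assume the case $n$, and put $u=\sum a_iu_i$. If $\|u\|_T=\|u\|_\infty$, the case $n+1$ is clear. Otherwise $\|u\|_T=c\sum_l\|B_lu\|_T$ with $(B_l)$ $\mathcal S$-admissible.

Let $D$ be the set of $i$ for which $I_i$ contains some $\min B_l$. Apart from its first element, $\{k_i:i\in D\}$ is a spread of a set of these minima. So the terms with $i\in D$ contribute at most $\sum_{i\in D}a_i\le2\|a\|_{\mathcal S^{n+1}}$.

Every other $I_i$ meets at most one $B_l$, and in that case $k_i>\min B_l$. Let $a^l$ be the part of $a$ corresponding to the $i\notin D$ for which $I_i$ meets $B_l$. By induction, the terms with $i\notin D$ contribute at most
$$c\sum_l\big(c^n\|a^l\|_1+2n\|a^l\|_{\mathcal S^n}\big)\le c^{n+1}\|a\|_1+2n\|a\|_{\mathcal S^{n+1}}.$$

(b) Let $\|\sum u_i\|_T=1$, and suppose that $j$ of the vectors have norm at least $t>0$. The supports of the last $\lceil j/2\rceil$ of them are $\mathcal S_1$-admissible, so $ctj/2\le1$. Thus the $j$th largest norm is at most $4/j$, and $\sum16/j^2<36$. The second inequality follows by duality. ∎

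**Proof of the "if" part of (A).** Renorm so that the FDD is bimonotone. Both it and its dual have upper $T_{\alpha,c}$-estimates. They are flat by Lemma 7(a) with $u_i=e_{k_i}$. Apply Lemma 6 and (F1). ∎

We also need the usual bounds for sums; see [HL, OSZ, B]. The argument for (b) follows an idea from [HL].

**Lemma 8.** *Suppose that $\mathrm{Sz}(X_n)\le\omega^\xi$ for all $n$. Then*

(a) $\mathrm{Sz}(X_1\oplus X_2)\le\omega^\xi$;

(b) $\mathrm{Sz}\big((\sum X_n)_{\ell_2}\big)\le\omega^{\xi+1}$.

**Proof.** (a) On $B=B_{X_1^*}\times B_{X_2^*}$, with the maximum norm, put $\sigma(f,g)=\rho_\varepsilon(f)\boxplus\rho_\varepsilon(g)<\omega^\xi$. This function inherits property $(*)$. By induction, $s_\varepsilon^\beta B\subset\{\sigma\ge\beta\}$.

(b) Let $B$ be the dual ball, and let $Q_N$ be the projection onto the first $N$ summands of the dual. Let $0\le t\le1$ and $f\in tB$, with $\|f\|^2>t^2-\varepsilon^2/9$. For some $N$, the point $f$ lies in the relatively weak\* open set
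$$O=\{g\in tB:\|Q_Ng\|^2>t^2-\varepsilon^2/9\}.$$
On $O$ we have $\|g-Q_Ng\|<\varepsilon/3$. So $Q_N$ maps subsets of $O$ of diameter greater than $\varepsilon$ to sets of diameter greater than $\varepsilon/3$. By induction,
$$Q_N\big(O\cap s_\varepsilon^\beta(tB)\big)\subset s^\beta_{\varepsilon/3}(Q_NB).$$
By (a), $f\notin s_\varepsilon^{\omega^\xi}(tB)$. Thus each $\omega^\xi$ derivations reduce the squared radius by $\varepsilon^2/9$, and finitely many such rounds exhaust $B$. ∎

## 5. The embedding

**Proposition 9.** *Every infinite-dimensional $X\in\mathcal C$ is isomorphic to a quotient of a space $Y\in\mathcal C$ with an FDD.*

**Proof.** Take a Markushevich basis $(x_i,x_i^*)$ of $X$. By reflexivity, the two spans are dense in $X$ and $X^*$. So the sequences $(\mathbb Rx_i)$ and $(\mathbb Rx_i^*)$ are shrinking.

Corollary 4 gives $T=T_{\alpha,c}$ and $M=\{1=m_1<m_2<\cdots\}$. Put $E_0=F_0=0$ and
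$$E_j=\operatorname{span}(x_i:m_j\le i<m_{j+1}),\qquad F_j=\operatorname{span}(x^*_i:m_j\le i<m_{j+1}).$$
By thinning $M$, we may assume that for all $j$,
$$\|x\|\le2\|x|_{F_{[1,j+1]}}\|\quad(x\in E_{[1,j]}),\qquad\|f\|\le2\|f|_{E_{[1,j+1]}}\|\quad(f\in F_{[1,j]}).\tag{7}$$

Let $G_j=E_{[j-1,j+1]}$. Let $R$ be the completion of the space of finitely supported sequences $y=(y_j)$, $y_j\in G_j$, under
$$\|y\|_R=\Big\|\sum\|y_j\|e^*_{m_j}\Big\|_{T^*}.$$
Define
$$Y=\overline{\Big\{\Big(\sum y_j,\ y\Big):y\text{ finitely supported}\Big\}}\subset X\oplus_2R.$$

*The space $Y$ belongs to $\mathcal C$.* Give $R$ the FDD with $G_j$ in position $m_j$ and zeros elsewhere. It is flat by Lemma 7(b), since $\|a\|_2^2\le\|a\|_{\mathcal S^0}$ for probability vectors. Its dual FDD is flat by Lemma 7(a). So $R\in\mathcal C$ by Lemma 6, and $Y\in\mathcal C$ by Lemma 8(a) and (F1).

*The coordinates $y_j$ give an FDD of $Y$.* The vector $\sum_{j\le n}y_j$ lies in $E_{[1,n+1]}$, and $y_j$ vanishes on $F_{[1,n+2]}$ for $j\ge n+4$. By (7),
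$$\Big\|\sum_{j\le n}y_j\Big\|\le2\Big\|\sum_jy_j-y_{n+1}-y_{n+2}-y_{n+3}\Big\|\le2\Big\|\sum_jy_j\Big\|+6\|y\|_R.$$
So the partial sum projections on $Y$ have norm at most $9$.

*The first coordinate maps $Y$ onto $X$.* Put $\nu_j(x)=\|x|_{F_{[j-1,j+1]}}\|$. We use two consequences of (7), as in [S, Lemma 2.2].

(i) For $x\in X$ there is $u\in G_j$ that agrees with $x$ on $F_j$ and satisfies $\|u\|\le4\|x|_{F_j}\|$.

(ii) For $u\in E_j$ we have $\|u\|\le4\nu_j(u)$.

For (i), Hahn–Banach lets us assume that $\|x\|=\|x|_{F_j}\|$. By (7) and Hahn–Banach, there are $h_l\in E_{[1,l+1]}$ that agree with $x$ on $F_{[1,l]}$ and satisfy $\|h_l\|\le2\|x\|$. Take $u=h_j-h_{j-2}$, where $h_l=0$ for $l\le0$. For (ii), apply (i), with the roles of $X$ and $X^*$ exchanged, to a functional norming $u$.

Now let $x\in\operatorname{span}(x_i)$. For even $j$, let $y_j$ be given by (i); only finitely many of these are nonzero. The vector $x-\sum_{j\text{ even}}y_j$ has no component in any even $E_j$. Write it as $\sum_{j\text{ odd}}y_j$ with $y_j\in E_j$.

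For odd $j$, the vector $y_j$ agrees with $x-y_{j-1}-y_{j+1}$ on $F_{[j-1,j+1]}$, where $y_0=0$. By (i) and (ii),
$$x=\sum y_j,\qquad\|y_j\|\le36\,\nu_j(x)\quad\text{for all }j.$$

Choose unit vectors $f_j\in F_{[j-1,j+1]}$ with $f_j(x)=\nu_j(x)$. Within each residue class modulo $3$ they are successive blocks. The upper estimate and right dominance give, for $(b_j)\in c_{00}$,
$$\sum b_j\nu_j(x)\le\|x\|\,\Big\|\sum b_jf_j\Big\|\le12\,\|x\|\,\Big\|\sum b_je_{m_j}\Big\|_T.$$
Hence $\|y\|_R\le432\|x\|$. So every $x$ in a dense subspace of $X$ has a preimage in $Y$ of norm at most $433\|x\|$. Since $Y$ is complete, the map is onto. ∎

For $c\in[1/2,1)$, let $\mathcal Z_c$ be the class of spaces with a bimonotone FDD, with nonzero summands, such that both the FDD and its dual have an upper $T_{\alpha,c}$-estimate with constant $10$. By Lemmas 6 and 7(a), $\mathcal Z_c\subset\mathcal C$.

**Proof of (B) and of the "only if" part of (A).** It suffices to embed each $X\in\mathcal C$ into a member of some $\mathcal Z_c$ with a basis. Replacing $X$ by $X\oplus_2\ell_2$ if necessary, assume that $X$ is infinite-dimensional.

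Apply Proposition 9 to $X^*$ and dualize. Then $X$ embeds into some $V\in\mathcal C$ with an FDD $(V_j)$, which we renorm to be bimonotone. Apply Corollary 4 to this FDD and its dual, obtaining $c$ and $M=\{1=m_1<m_2<\cdots\}$.

Put $E_n=V_{[m_j,m_{j+1})}$ if $n=m_{j+1}-1$, and $E_n=0$ otherwise. If $\underline k$ denotes the largest element of $M$ not exceeding $k$, then $E_{[k,l)}=V_{[\underline k,\underline l)}$. By right dominance, $(E_n)$ and its dual have upper $T_{\alpha,c}$-estimates with constant $4$ along all of $\mathbb N$.

Padding gives a space $V\oplus_2(\sum H_n)_{\ell_2}$ with a basis and with the FDD $(E_n\oplus_2H_n)$. By Lemma 7(b), this FDD and its dual have upper estimates with constant $4+6$. So the padded space belongs to $\mathcal Z_c$. ∎

## 6. The universal space

Arranging finite-dimensional norms in a countable tree goes back to the theory of universal bases [P]. Interpolation was used to make tree spaces reflexive in [AD, K]. Here we use the Lions–Peetre $(1/2,2)$ formula, and verify what we need directly.

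**Proposition 10.** *For each $c\in[1/2,1)$, some $W_c\in\mathcal C$ with a bimonotone FDD contains an isomorphic copy of every member of $\mathcal Z_c$.*

**Proof.** *Two norms.* For each $d$, partition the norms on $\mathbb R^d$ into countably many classes, so that two norms in one class differ by a factor of at most $2$. Identify the summands of each $Z\in\mathcal Z_c$ with spaces $\mathbb R^{d_j}$. The *$j$th type* of $Z$ records, for every $l\le j$, the dimension $d_l$ and the class of the norm on the first $l$ summands.

Countably many types occur. Number them so that each comes after its initial segments, and let $b_1(Z)<b_2(Z)<\cdots$ be the numbers of the types of $Z$. Put $H_n=\mathbb R^{d_j}$ when $n=b_j(Z)$. Let $H$ be the algebraic direct sum of the $H_n$.

Let $J_Z$ map the finitely supported vectors of $Z$ into $H$ by placing coordinate $j$ in position $b_j(Z)$. Let $R_Z:H\to Z$ read off these positions. Two sequences $(b_j(Z))$ and $(b_j(Z'))$ meet in a common initial segment, on which the norms differ by a factor of at most $2$. Hence $\|R_{Z'}J_Zz\|\le2\|z\|$. Define
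$$p(w)=\sup_Z\|R_Zw\|,\qquad q(w)=\inf\Big\{\sum_l\|z_l\|:w=\sum_lJ_{Z_l}z_l\Big\},$$
where the sums are finite. These are bimonotone norms on $H$, and
$$p\le2q,\qquad q(J_Zz)\le\|z\|\le p(J_Zz).\tag{8}$$

Fix intervals $I_i$ and a probability vector $a$, and put $\theta=10\|a\|_{T_{\alpha,c}}$. For $Z\in\mathcal Z_c$, let $\hat I_i=\{j:b_j(Z)\in I_i\}$. The nonempty $\hat I_i$ are consecutive intervals, and $\min\hat I_i\le k_i$ because $b_j(Z)\ge j$. By (3), its dual form and right dominance,
$$\sum a_i\|P_{\hat I_i}z\|\le\theta\|z\|,\qquad\sum a_i\|P^*_{\hat I_i}f\|\le\theta\|f\|\qquad(z\in Z,\ f\in Z^*).\tag{9}$$
Consequently, for $w\in H$ and $w_i\in H_{I_i}$,
$$\sum a_i\,p(P_{I_i}w)^2\le p(w)^2,\qquad\sum a_i\,q(P_{I_i}w)^2\le\theta\,q(w)^2,\tag{10}$$
$$p\Big(\sum a_iw_i\Big)^2\le\theta\sum a_i\,p(w_i)^2,\qquad q\Big(\sum a_iw_i\Big)^2\le\sum a_i\,q(w_i)^2.\tag{11}$$
The two inequalities without $\theta$ follow from bimonotonicity and convexity. The first part of (9) and the definition of $q$ give $\sum a_iq(P_{I_i}w)\le\theta q(w)$, which yields the rest of (10). For the rest of (11), let $f\in B_{Z^*}$. By Cauchy–Schwarz and the second part of (9),
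$$f\Big(R_Z\sum a_iw_i\Big)\le\sum a_i\|P^*_{\hat I_i}f\|\,p(w_i)\le\theta^{1/2}\Big(\sum a_i\,p(w_i)^2\Big)^{1/2}.$$

*Interpolation.* Put
$$\kappa(t,w)=\inf_{w=u+v}\big(t^{-1}p(u)^2+t\,q(v)^2\big),\qquad\|w\|^2=\int_0^\infty\kappa(t,w)\,\frac{dt}t.$$
If $w=u+v$, then $p(w)\le p(u)+2q(v)$. So Cauchy–Schwarz gives the first inequality in
$$\frac{p(w)^2}{t+4/t}\le\kappa(t,w)\le\min\{t^{-1}p(w)^2,\ t\,q(w)^2\}.$$
Thus $\|\cdot\|$ is a bimonotone norm on $H$. Let $W_c$ be the completion. Integrating and using (8), we get
$$\frac\pi4\|z\|^2\le\|J_Zz\|^2\le4\|z\|^2.$$
So every $Z\in\mathcal Z_c$ embeds into $W_c$.

By bimonotonicity, the infimum defining $\kappa(t,w_i)$ may be taken within $H_{I_i}$. Hence (10) and (11) give
$$\sum a_i\,\kappa(t,P_{I_i}w)\le\sqrt\theta\,\kappa(t\sqrt\theta,w),\qquad\kappa\Big(t,\sum a_iw_i\Big)\le\sqrt\theta\sum a_i\,\kappa(t/\sqrt\theta,w_i).$$
The measure $dt/t$ is invariant under dilations, so
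$$\sum a_i\|P_{I_i}w\|^2\le\sqrt\theta\,\|w\|^2,\qquad\Big\|\sum a_iw_i\Big\|^2\le\sqrt\theta\sum a_i\|w_i\|^2.$$

The second inequality gives $\|\sum a_iw_i\|\le\theta^{1/4}$ when all $\|w_i\|\le1$. The first gives the same bound for functionals $f_i$ of norm at most $1$ supported in $I_i$, because
$$\sum a_if_i(w)\le\Big(\sum a_i\|P_{I_i}w\|^2\Big)^{1/2}.$$
By Lemma 7(a), $\theta\le10(c^n+2n\|a\|_{\mathcal S^n})$ for all $n$. So $(H_n)$ and its dual are flat, and $W_c\in\mathcal C$ by Lemma 6. ∎

**Proof of (C).** Put $c_n=2^{-1/n}$. The classes $\mathcal Z_c$ increase with $c$. By Section 5 and Proposition 10, every member of $\mathcal C$ embeds into some $W_{c_n}$.

The space $(\sum_nW_{c_n})_{\ell_2}$ has an FDD, obtained by grouping summands along diagonals. Pad it to obtain a space with a basis. This space is an $\ell_2$-sum of members of $\mathcal C$. By Lemma 8(b), applied to it and to its dual, it belongs to $\mathcal C_{\omega^{\alpha\omega+1}}$. ∎

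**Remark.** The proof also gives the uniform statements of [OSZ]. All embedding constants above are absolute, so for an absolute $K$ every member of $\mathcal C$ $K$-embeds into some $W_{c_n}\in\mathcal C$. A single $n$ serves for all of $\mathcal C_{\omega^\alpha}$. Otherwise the $\ell_2$-sum of a sequence of counterexamples would lie in $\mathcal C_{\omega^{\alpha+1}}\subset\mathcal C$ and $K$-embed into no $W_{c_n}$.

Finally, $\mathcal C=\bigcup_n\{X:X\text{ embeds into }W_{c_n}\}$. This is the identity from which [OSZ], using a theorem of Dodos, deduce that every $\mathcal C_\lambda$ with $\lambda<\omega_1$ is analytic.
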